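\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\title[Star height of $\N$-rational series]{Characterization and complexity of the star height of $\N$-rational series in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

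\begin{abstract}
Given an $\N$-rational series $u$ in one variable, the star height of $u$ is the least depth to which the operation $s\mapsto 1/(1-s)$ must be nested in order to build $u$ from polynomials with non-negative integer coefficients. It is always at most two, and Bassino determined it when $u$ has a dominating root. We determine it for every $u$. We prove that the star height is at most one if and only if certain subdominant terms in the coefficients of $u$ cancel along the components of explicit finite graphs, which record the arithmetic progressions on which $u$ grows quickly. It follows that the star height is computable, that it does not drop if non-negative rational coefficients are allowed, and that it is not determined by the poles of $u$. We also use the criterion to show that deciding the star height of a series given as a quotient of integer polynomials is PSPACE-complete.
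\end{abstract}

\maketitle

\section{Introduction}

Rational expressions are among the oldest tools for describing and counting words. A basic measure of such an expression is the depth to which its stars are nested, and it is natural to ask for the least depth needed to describe a given object. For regular languages this question was raised by Eggan \cite{Eg} and shown to be decidable by Hashiguchi \cite{Has}. Over a one-letter alphabet it is trivial for languages, but not once multiplicities are counted.

Let $\N=\{0,1,2,\dots\}$. The \emph{star} of a power series $s$ with $s(0)=0$ is $s^*=1/(1-s)$. A series $u=\sum u_nz^n$ is \emph{$\N$-rational} if it can be built from $\N[z]$ by sums, products and stars. The generating series of regular languages and of walks in finite directed graphs are of this kind. The \emph{star height} of $u$ is the least depth of nesting of stars in such an expression. Thus polynomials have star height zero, and $u$ has star height at most one exactly when it is a finite sum of \emph{terms}
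\begin{equation}\label{eq:term}
z^a\,Q_1^*\cdots Q_s^*,\qquad a,s\ge 0,\quad 0\neq Q_k\in z\N[z].
\end{equation}
The star height over the non-negative rationals $\Q_+$ is defined in the same way, starting from $\Q_+[z]$.

The $\N$-rational series were characterized in the 1970s by Berstel \cite{Be}, Soittola \cite{So}, and Katayama, Okamoto and Enomoto \cite{KOE}. Their work also shows that the star height never exceeds two (see \cite{BR1} and \cite[Chapter 8]{BR2}). This leaves the problem of telling height one from height two.

Progress came from the theory of non-negative matrices. Call an algebraic number \emph{small} if it has a conjugate of larger modulus. Handelman \cite{Han} determined the spectral radii of primitive integral companion matrices, and the positive algebraic integers with no small positive conjugate are now called \emph{Handelman numbers}. Bassino \cite{Ba1,Ba2} used his theorem to solve the problem under the following hypothesis. The \emph{roots} of a rational series are the reciprocals of its poles, and a root is \emph{dominating} if it is positive and all other roots have smaller modulus. Bassino assumes that such a root exists. To our knowledge, neither a characterization nor a decision procedure was known in general.

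We solve the general problem. Our criterion concerns the roots $\gamma\zeta$ with $\gamma$ small and positive and $\zeta$ a root of unity. Roughly speaking, we join two residues when they lie in an arithmetic progression along all of which $u_n$ outgrows the powers of the conjugates of $\gamma$. We call $u$ \emph{balanced} if the coefficients of $\gamma^n$ in $u_n$ sum to zero on each component of the resulting finite graph. One family of numbers $\gamma$ requires an alternating correction; see Definition \ref{def:balanced}.

\begin{theorem}\label{thm:main}
For an $\N$-rational series $u$ in one variable, the following are equivalent.
\begin{enumerate}
\item $u$ has star height at most one.
\item $u$ has star height at most one over $\Q_+$.
\item $u$ is balanced.
\item Apart from finitely many coefficients, $u$ is a finite sum of series $z^av(z^d)$, where each $v\in\N[[z]]$ is rational, has a dominating root, and has no small positive root.
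\end{enumerate}
\end{theorem}

In particular, the star heights over $\N$ and over $\Q_+$ always agree. Theorem \ref{thm:main} should be compared with the result that it extends.

\begin{theorem}[Bassino \cite{Ba2}]\label{thm:bassino}
An $\N$-rational series with a dominating root has star height one if and only if all of its positive roots are Handelman numbers.
\end{theorem}

No condition on the roots alone can work in general: Example \ref{ex:six} gives two series with the same denominator and different star heights. The connectivity question in our criterion is also an intrinsic part of the problem, as our second result shows.

\begin{theorem}\label{thm:pspace}
Given an $\N$-rational series as a quotient of two polynomials in $\Z[z]$, deciding whether its star height is at most one is PSPACE-complete.
\end{theorem}

Here polynomials are written as lists of binary coefficients, and the input is promised to be $\N$-rational.

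In Section \ref{sec:prelim}, we define balanced series and give examples. In Section \ref{sec:nec}, we prove that star height one implies balance, by examining what a single term \eqref{eq:term} can contribute to the coefficient of $\gamma^n$. In Section \ref{sec:prelim2}, we give a short proof of the half of Theorem \ref{thm:bassino} that we need. The version of Handelman's theorem behind it is proved in Appendix \ref{app:multiple}. In Section \ref{sec:suff}, we cut a balanced series into pieces supported on overlapping progressions, and then give each piece a dominating root by transferring power sums of the roots of $x^m-x-b$ between the pieces. In Section \ref{sec:complexity}, we prove Theorem \ref{thm:pspace}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots and sections}

We identify a series with its sequence of coefficients. If $w$ is rational, then for large $n$
\begin{equation}\label{eq:exp}
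w_n\ =\ \sum_\lambda p^w_\lambda(n)\,\lambda^n,
\end{equation}
where $\lambda$ runs over the roots of $w$ and the $p_\lambda^w$ are uniquely determined nonzero polynomials. We put $p^w_\lambda=0$ if $\lambda$ is not a root. If the $w_n$ are rational, then $\sigma(p^w_\lambda)=p^w_{\sigma\lambda}$ for every automorphism $\sigma$ of $\overline{\Q}$, so every conjugate of a root is a root. If the $w_n$ are integers, then the roots are algebraic integers by Fatou's lemma. The \emph{growth rate} $\gr(w)=\limsup|w_n|^{1/n}$ is the largest modulus of a root, or $0$ if $w$ is a polynomial.

For a residue class $A=a+d\Z$ with $0\le a<d$, the \emph{section} of $w$ along $A$ is $w|A=\sum_k w_{a+dk}z^k$. Its roots are among the $d$th powers of the roots of $w$. We write $\one_A$ for the indicator function of $A$, and $\one_Aw$ for the coefficientwise product.

\begin{theorem}[\cite{Be,So,KOE}]\label{thm:soittola}
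A rational series in $\N[[z]]$ is $\N$-rational if and only if, for some $p\geq 1$, each of its sections modulo $p$ is a polynomial or has a dominating root.
\end{theorem}

\begin{definition}
A rational series with rational coefficients is \emph{clean} if it has no small positive root.
\end{definition}

\begin{remark}\label{rem:clean}
Sums and differences of clean series are clean, and no root of a clean series is conjugate to a small positive number. If $w$ is supported on $A=a+d\Z$, then the roots of $w$ are exactly the $d$th roots of the roots of $w|A$. Since $\gamma$ is small if and only if $\gamma^d$ is, such a $w$ is clean if and only if $w|A$ is clean.
\end{remark}

A number $\lambda\ne0$ has \emph{rational angle} if $\lambda/|\lambda|$ is a root of unity. We write $\rho(\lambda)$ for the largest modulus of a conjugate of an algebraic number $\lambda$. It is unchanged when $\lambda$ is multiplied by a root of unity. By a \emph{Perron number} we mean a positive algebraic number, not necessarily an algebraic integer, whose other conjugates all have smaller modulus.

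From now on $u$ denotes an $\N$-rational series. We fix an integer $P\ge1$ such that, for all roots $\lambda,\lambda'$ of $u$,
\begin{enumerate}
\item[(P1)] $\lambda^P=\lambda'^P$ if $\lambda/\lambda'$ is a root of unity;
\item[(P2)] $\lambda^P>0$ if $\lambda$ has rational angle.
\end{enumerate}
Our proofs work for every such $P$. For $r\in\Z/P\Z$, and for a class $A$ whose modulus divides $P$, viewed as a subset of $\Z/P\Z$, let
\[
\beta_r\ :=\ \limsup_{n\equiv r\ (P)}u_n^{1/n},\qquad \beta(A)\ :=\ \min_{r\in A}\beta_r .
\]

\begin{lemma}\label{lem:sections}
If $\beta_r>0$, then $\beta_r^P$ is a dominating root of $v=u|(r+P\Z)$.
\end{lemma}

\begin{proof}
Take $p$ as in Theorem \ref{thm:soittola}. By (P1), the roots of $v$ have distinct $p$th powers, and these are therefore exactly the roots of $v|p\Z$. The latter series is a section of a section of $u$ modulo $p$, so it has a dominating root. Hence $v$ has a single root $\lambda^P$ of maximal modulus, and $\lambda$ has rational angle. Now apply (P2).
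\end{proof}

\subsection{Balanced series}

Let $\gamma$ be a small positive algebraic number, and put $\rho=\rho(\gamma)$. Let $e=e(\gamma)$ be the least common multiple of the orders of $\gamma'/|\gamma'|$, where $\gamma'$ runs over the small conjugates of $\gamma$ that have rational angle. We call $\gamma$ \emph{exceptional} if $-\gamma^e$ is conjugate to a Perron number, which must then be $\rho^e$.

We call $\gamma$ \emph{critical} for $u$ if $\gamma\zeta$ is a root of $u$ for some root of unity $\zeta$. There are finitely many critical numbers. Suppose that $\gamma$ is one of them. By (P2), $\gamma^P$ is the $P$th power of a root of $u$, and so the same holds for $\gamma'^P$ whenever $\gamma'$ is conjugate to $\gamma$. If $\gamma'$ has rational angle, then (P2) gives $\gamma'^P>0$. Consequently $e\mid P$. If $\gamma$ is exceptional, then taking $\gamma'$ with $\gamma'^e=-\rho^e$ shows that $P/e$ is even. In that case we put
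\[
h\ :=\ e\cdot(\text{the largest odd divisor of }P/e),
\]
so that $2h\mid P$.

For a rational series $w$ with real coefficients and $r\in\Z/P\Z$, let
\[
c^w_r\ :=\ \sum_{\zeta^P=1}\zeta^r\,p^w_{\gamma\zeta}\ \in\ \R[X],
\]
and write $c_r=c^u_r$. The roots $\gamma\zeta$ contribute $c_r(n)\gamma^n$ to $u_n$ when $n\equiv r\pmod P$.

Let $\Gamma_\gamma$ be the graph with vertex set $\Z/P\Z$ in which two distinct residues are adjacent if they lie in a common class $A=a+d\Z$ with
\[
e\mid d\mid P\qquad\text{and}\qquad\beta(A)>\rho .
\]
Notice that $r$ is an isolated vertex whenever $\beta_r\le\rho$.

\begin{definition}\label{def:balanced}
The series $u$ is \emph{balanced} if for each critical $\gamma$ there are polynomials $a_r\in\R[X]$, for $r\in\Z/P\Z$, such that
\begin{equation}\label{eq:balance}
\sum_{r\in C}(c_r-a_r)\ =\ 0\qquad\text{for every component $C$ of $\Gamma_\gamma$},
\end{equation}
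subject to the following restrictions. If $\gamma$ is not exceptional, then every $a_r$ is zero. If $\gamma$ is exceptional, then $a_{r+h}=-a_r$ for all $r$, and $a_r=0$ whenever $\beta_r<\rho$.
\end{definition}

\begin{remark}\label{rem:forced}
There is no need to search for the $a_r$. Let $\gamma$ be exceptional and let $A$ be a class modulo $h$. If $\beta(A)<\rho$, then $a$ must vanish on $A$. If $\beta(A)>\rho$, then $A$ lies in one component and $a$ sums to zero on $A$, so we may take $a=0$ there. If $\beta(A)=\rho$, let $r_0$ be the least residue in $A$ with $\beta_{r_0}=\rho$. This vertex is isolated, so we must take $a_{r_0+jh}=(-1)^jc_{r_0}$.
\end{remark}

\begin{example}\label{ex:six}
Let $\tau=(3+\sqrt5)/2$ and $G_n=(\tau^n-\tau^{-n})/\sqrt5$, so that $G=(0,1,3,8,21,\dots)$ and $0\le G_n\le3^n$. Let $\chi(n)$ be $1$ if $n\equiv2\pmod6$, $-1$ if $n\equiv3\pmod6$, and $0$ otherwise. For $\{2,3\}\subset U\subset\Z/6\Z$, put
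\[
u_n\ =\ \one_U(n)\,3^n+\chi(n)\,G_n .
\]
This series is $\N$-rational by Theorem \ref{thm:soittola}, and we may take $P=6$. The only critical number is $\gamma=1/\tau$. It has $\rho=\tau<3$ and $e=1$, it is not exceptional, and $c_r=-\chi(r)/\sqrt5$.

If $U=\{0,2,3,4\}$, then $U$ is the union of the overlapping classes $2\Z$ and $3\Z$, so it is a single component and $u$ has star height one. If $U=\{0,2,3\}$, then $2$ is isolated and $u$ has star height two. In both cases $\sum_{r\in U}\zeta^r\neq0$ for every sixth root of unity $\zeta$. The two series therefore have the same roots, all simple, and their only positive root is $3$.
\end{example}

\begin{example}
Let $u=z(z+z^2)^*$ be the Fibonacci series, with roots $\varphi=(1+\sqrt5)/2$ and $-1/\varphi$, and take $P=2$. The critical number $\gamma=1/\varphi$ is exceptional, with $\rho=\varphi$ and $e=h=1$. Both vertices of $\Gamma_\gamma$ are isolated, while $c_r=-(-1)^r/\sqrt5\neq0$. Equation \eqref{eq:balance} holds with $a_r=c_r$, so the correction in Definition \ref{def:balanced} cannot be omitted.
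\end{example}

\subsection{Conjugates of small positive numbers}

Call a nonzero algebraic number $\alpha$ \emph{stable} if $\Q(\alpha^k)=\Q(\alpha)$ for all $k\ge1$. Equivalently, $\alpha'/\alpha$ is not a root of unity for any conjugate $\alpha'\ne\alpha$. Perron numbers are stable, and so are the conjugates of a stable number. A stable number with rational angle is real, because one of its powers is real.

\begin{lemma}\label{lem:radical}
Let $\gamma$ be a small positive algebraic number, let $e=e(\gamma)$ and $\nu=\gamma^e$, and let $\zeta$ be a root of unity.
\begin{enumerate}
\item Every small conjugate of $\nu$ with rational angle is positive, and $\nu$ is stable.
\item If $\zeta^e=1$, then $\gamma\zeta$ is conjugate to a small positive number.
\item Suppose that $g\geq 1$ and that $(\gamma\zeta)^g$ is conjugate to a Perron number $\pi$ having no other positive conjugate. Then $\gamma$ is exceptional, $g$ is an odd multiple of $e$, and $\zeta^g=-1$.
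\end{enumerate}
\end{lemma}

\begin{proof}
(1) A small conjugate of $\nu$ with rational angle is $\gamma'^e$ for a small conjugate $\gamma'$ of $\gamma$ with rational angle, so it is positive. In particular, a conjugate of $\nu$ that differs from $\nu$ by a root of unity equals $\nu$.

(2) Let $K=\Q(\nu)\subset\R$, let $f$ be the least positive integer with $\gamma^f\in K$, and put $\kappa=\gamma^f$. Then $f\mid e$, and $K\supset\Q(\kappa^k)\supset\Q(\nu^k)=K$ for all $k\geq1$. Thus $\kappa$ is stable and generates $K$. Both polynomials $x^f\pm\kappa$ are irreducible over $K$. Indeed, the constant term of a monic factor of degree $j$ is real and has modulus $\gamma^j$, so $\gamma^j\in K$ and $f\mid j$.

If $\gamma'$ is a conjugate of $\gamma$ with rational angle, then $\gamma'^f$ is stable and hence real. Therefore $e=f$ or $e=2f$. If $\zeta^f=1$, then $\gamma\zeta$ is a root of $x^f-\kappa$ and so is conjugate to $\gamma$. Otherwise $\zeta^f=-1$ and $e=2f$, so $\gamma'^f<0$ for some small conjugate $\gamma'$ of $\gamma$. The embedding of $K$ sending $\kappa$ to $\gamma'^f$ takes the minimal polynomial $x^f+\kappa$ of $\gamma\zeta$ to $x^f-|\gamma'|^f$. It therefore extends to an embedding sending $\gamma\zeta$ to $|\gamma'|$. This number is small, since $|\gamma'|<\rho(\gamma)=\rho(\gamma\zeta)$.

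(3) Every small conjugate of $\pi$ with rational angle is real, by stability, and hence negative. Applying this to $(\gamma\zeta)^g$ gives $\zeta^g=-1$, so $-\gamma^g$ is conjugate to $\pi$. Applying it to $-\gamma'^g$, for each small conjugate $\gamma'$ of $\gamma$ with rational angle, gives $e\mid g$. Now let $\nu'$ be any conjugate of $\nu$ of maximal modulus. Then $\nu'^{g/e}=-\pi$. Thus $\nu'$ has rational angle, and it is real by (1). It follows that $g/e$ is odd and $\nu'=-\rho(\gamma)^e$. In particular $\nu'$ is unique, so $\gamma$ is exceptional.
\end{proof}

\section{Star height one implies balance}\label{sec:nec}

We begin with the familiar Perron--Frobenius properties of a single star.

\begin{lemma}\label{lem:star}
Let $0\ne Q\in z\Q_+[z]$, let $g$ be the greatest common divisor of the exponents occurring in $Q$, and let $\beta=\gr(Q^*)$. Then $Q^*$ is clean, every root $\lambda$ of $Q^*$ of modulus $\beta$ satisfies $\lambda^g=\beta^g$, and $\beta^g$ is a Perron number with no other positive conjugate.
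\end{lemma}

\begin{proof}
The roots are the solutions of $Q(1/\lambda)=1$. As $Q$ is increasing on $(0,\infty)$, exactly one root is positive. Every root satisfies $1\le Q(1/|\lambda|)$, so the positive root is $\beta$, and it is not small. Equality in this triangle inequality forces $\lambda^i>0$ for each exponent $i$ of $Q$, and hence $\lambda^g>0$. Finally, write $Q(z)=R(z^g)$. Applying what we have proved to $R$, we see that $\beta^g$ is a dominating root of $R^*$ and is its only positive root.
\end{proof}

\begin{proposition}\label{prop:nec}
If $u$ has star height at most one over $\Q_+$, then $u$ is balanced.
\end{proposition}

\begin{proof}
Fix a critical $\gamma$. Write $u$ as a positive linear combination of terms $t=z^aQ_1^*\cdots Q_s^*$ with $0\ne Q_k\in z\Q_+[z]$. Since $c^w$ is linear in $w$, it suffices to show that each family $c^t$ either sums to zero on every component of $\Gamma_\gamma$, or satisfies the restrictions placed on $(a_r)$ in Definition \ref{def:balanced}. We may assume that $c^t\neq0$. Then $t$ has a root $\gamma\zeta$, and therefore $\gr(t)\ge\rho$.

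Let $d$ be the greatest common divisor of $P$ and all exponents occurring in the $Q_k$. Then $t$ is supported on $A=a+d\Z$. We make three observations.

First, $\beta(A)\ge\gr(t)$. Indeed, if $qz^i$ is a monomial of $Q_k$, then the identity $Q_k^*=1+Q_kQ_k^*$ gives $t_{n+i}\ge qt_n$. So $t$ grows at least as fast on the class $r+i$ modulo $P$ as on the class $r$. These exponents $i$ generate the finite group $d\Z/P\Z$, so $t$ has the same growth rate on all classes $r\in A$, and this rate is $\gr(t)$. The claim follows because $u$ is coefficientwise at least a positive multiple of $t$.

Second, $c^t$ vanishes outside $A$. If $\omega^d=1$, then $t_n=\omega^{n-a}t_n$ for all $n$, so $p^t_{\lambda\omega}=\omega^{-a}p^t_\lambda$ for all $\lambda$. Hence $c^t_r=\omega^{r-a}c^t_r$.

Third, $c^t$ sums to zero on each class modulo $e$. The roots of $t$ are those of the $Q_k^*$, so $t$ is clean. By Lemma \ref{lem:radical}(2), $p^t_{\gamma\zeta}=0$ whenever $\zeta^e=1$, and thus
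\[
\sum_{r\equiv b\ (e)}c^t_r\ =\ \frac Pe\sum_{\zeta^e=1}\zeta^b\,p^t_{\gamma\zeta}\ =\ 0 .
\]

Suppose that $\gr(t)>\rho$. Each nonempty intersection $B$ of $A$ with a class modulo $e$ is a class modulo $\operatorname{lcm}(d,e)$ with $\beta(B)>\rho$, so it lies in a single component. The sets $B$ are disjoint, they cover the support of $c^t$, and $c^t$ sums to zero on each of them. Hence $c^t$ sums to zero on every component.

Suppose instead that $\gr(t)=\rho$. By the first two observations, $c^t_r=0$ whenever $\beta_r<\rho$. Let $\gamma\zeta$ be any root of $t$ with $\zeta^P=1$. It is a root of some $Q_k^*$, as are all of its conjugates, so $\gr(Q_k^*)=\rho$. By Lemma \ref{lem:star}, there is a $g$ such that $(\gamma\zeta)^g$ is conjugate to $\rho^g$, a Perron number with no other positive conjugate. By Lemma \ref{lem:radical}(3), $\gamma$ is exceptional and $-\zeta^e$ has odd order. As $P/e$ is even, this order divides $P/e$, and so it divides $h/e$. Thus $\zeta^h=-1$. Since this holds for every $\zeta$ contributing to $c^t$, we have $c^t_{r+h}=-c^t_r$.
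\end{proof}

\section{Preliminaries for the converse}\label{sec:prelim2}

We now need a way to construct expressions of height one. Let $\HH$ be the set of integer series that agree, apart from finitely many coefficients, with a series of star height at most one. It is closed under addition and under $v\mapsto z^av(z^d)$.

\begin{lemma}\label{lem:peel}
Let $w$ be a series with integer coefficients.
\begin{enumerate}
\item If $w\in\HH$ and $w_n\ge0$ for all $n$, then $w$ has star height at most one.
\item If $w_n\ge0$ for large $n$, and $(1-Q)w\in\HH$ for some $Q\in z\N[z]$, then $w\in\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identity $Q_1^*=1+Q_1Q_1^*$ replaces a term \eqref{eq:term} with $s\geq1$ by one term with smaller $s$ and several terms with larger $a$. For any $N$, repeating this writes a series of height at most one as a polynomial in $\N[z]$ plus terms with $a\ge N$. We may then change the first $N$ coefficients to any non-negative integers.

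(2) Choose $N\geq\deg Q$ so that $w_n\ge0$ for $n\ge N-\deg Q$ and $((1-Q)w)_n\ge0$ for $n\ge N$. Let $\tilde w=\sum_{n\ge N}w_nz^n$. The $n$th coefficient of $(1-Q)\tilde w$ is zero for $n<N$. It is at least $((1-Q)w)_n$ for $n\ge N$, with equality for large $n$. By (1), $(1-Q)\tilde w$ has height at most one, and so does $\tilde w=Q^*\cdot(1-Q)\tilde w$.
\end{proof}

The next statement is essentially Handelman's theorem \cite{Han}; see also \cite{Ba2}. We prove it in Appendix \ref{app:multiple} in the form that we use.

\begin{proposition}\label{prop:multiple}
Let $\lambda\neq0$ be an algebraic integer that is not conjugate to a small positive number, and let $\theta>\rho(\lambda)$. Then there is a $Q\in z\N[z]$ with $Q(1/\lambda)=1$ and $Q(1/\theta)<1$.
\end{proposition}

This yields the sufficiency half of Theorem \ref{thm:bassino}.

\begin{proposition}[Bassino \cite{Ba2}]\label{prop:dominant}
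Let $w$ be a clean series with integer coefficients that has a dominating root $\beta$ and is eventually positive. Then $w\in\HH$.
\end{proposition}

\begin{proof}
We induct on the number of roots, counted with multiplicity. If $Q=\sum q_iz^i$, then multiplication by $1-Q$ replaces each polynomial $p_\lambda(X)$ in \eqref{eq:exp} by
\[
p_\lambda(X)-\sum_iq_i\lambda^{-i}p_\lambda(X-i).
\]
This creates no new root and raises no multiplicity. It lowers the multiplicity of $\lambda$ if $Q(1/\lambda)=1$.

Suppose that some root $\lambda$ is not conjugate to $\beta$. Then $\rho(\lambda)<\beta$, and we take $Q$ from Proposition \ref{prop:multiple} with $\theta=\beta$. The leading coefficient of $p_\beta$ is multiplied by $1-Q(1/\beta)>0$, so the induction hypothesis applies to $(1-Q)w$.

Otherwise, take $Q$ from Proposition \ref{prop:multiple} with $\lambda=\beta$. Then $p_\beta$ is replaced by $\sum q_i\beta^{-i}(p_\beta(X)-p_\beta(X-i))$. If $p_\beta$ is not constant, this has a positive leading coefficient and the induction hypothesis again applies. If $p_\beta$ is constant, then $\beta$ and its conjugates disappear, and $(1-Q)w$ is a polynomial.

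In every case $(1-Q)w\in\HH$, and Lemma \ref{lem:peel}(2) completes the proof.
\end{proof}

\section{Balance implies star height one}\label{sec:suff}

We cannot simply apply Proposition \ref{prop:dominant} to the sections of $u$, since they need not be clean. For instance, the Fibonacci series has $G$ as a section. We use overlapping classes instead.

\begin{definition}
A \emph{piece} is a pair $(A,w)$, where $A$ is a class whose modulus divides $P$, and $w$ is a clean series, not a polynomial, that is supported on $A$ and whose roots are algebraic integers. Its coefficients may be arbitrary rational numbers. The piece is
\begin{itemize}
\item \emph{positive} if $w|A$ has a dominating root and is eventually positive;
\item \emph{major} if it is positive and $\gr(w)=\beta(A)$;
\item \emph{minor} if $\gr(w)<\beta(A)$.
\end{itemize}
\end{definition}

Throughout this section, identities between series are understood to hold apart from finitely many coefficients, and summands that vanish are discarded.

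\begin{proposition}\label{prop:cut}
If $u$ is balanced, then $u$ is a finite sum of major and minor pieces.
\end{proposition}

\begin{proof}
Partition the roots of $u$ into \emph{packets}, placing $\lambda$ and $\lambda'$ in the same packet if $\lambda^P$ and $\lambda'^P$ are conjugate. For a packet $O$, let $u^O_n=\sum_{\lambda\in O}p^u_\lambda(n)\lambda^n$. Packets are closed under conjugation, so $u^O$ has rational coefficients. Moreover $u=\sum_Ou^O$, and the sections of different $u^O$ modulo $P$ have no root in common. We treat each packet separately.

Suppose first that no $\lambda^P$ with $\lambda\in O$ is small and positive. Then each $\one_{r+P\Z}u^O$ is clean by Remark \ref{rem:clean}. By Lemma \ref{lem:sections}, it is a major piece on $r+P\Z$ if it carries the dominating term of $u|(r+P\Z)$, and otherwise it is minor or zero.

Now suppose that $\lambda^P=\gamma^P$ for some $\lambda\in O$ and some small positive $\gamma$. Then $\gamma$ is critical. Put $\nu=\gamma^e$ and $K=\Q(\nu)$. By Lemma \ref{lem:radical}(1), $K=\Q(\gamma^P)$. For $0\le r<P$, let
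\[
\kappa_r\ :=\ \gamma^{\,r\bmod e}\,c_r\ =\ \nu^{-\lfloor r/e\rfloor}\sum_{\lambda^P=\gamma^P}\lambda^rp^u_\lambda .
\]
The last expression is fixed by every automorphism of $\overline\Q$ over $K$, so $\kappa_r\in K[X]$. The embeddings of $K$ correspond bijectively to the conjugates of $\gamma^P$, and hence
\begin{equation}\label{eq:trace}
u^O_n\ =\ \Tr_{K/\Q}\big(\kappa_r(n)\,\nu^{\lfloor n/e\rfloor}\big)\qquad\text{for }n\equiv r\pmod P .
\end{equation}

Let $\Psi$ consist of the following integer-valued functions on $\Z/P\Z$:
\begin{enumerate}
\item[(i)] the function $\one_{\{r\}}-\one_{\{r'\}}$, for each edge $rr'$ of $\Gamma_\gamma$;
\item[(ii)] if $\gamma$ is exceptional, the function $\psi_A$ that equals $(-1)^j$ at $a+jh$ and vanishes outside $A$, for each class $A=a+h\Z$ with $0\le a<h$ and $\beta(A)\ge\rho$.
\end{enumerate}
The functions (i) span the functions that sum to zero on every component. So, since $u$ is balanced, $r\mapsto c_r$ is an $\R[X]$-linear combination of members of $\Psi$. Each member is supported on a single class modulo $e$, so the same holds for $r\mapsto\kappa_r$. A linear system over $K$ that is solvable over $\R$ is solvable over $K$. We may thus write $\kappa_r=\sum_{\psi\in\Psi}\psi(r)k_\psi$ with $k_\psi\in K[X]$. By \eqref{eq:trace}, $u^O=\sum_\psi w^\psi$, where
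\[
w^\psi_n\ :=\ \psi(n)\,\Tr_{K/\Q}\big(k_\psi(n)\,\nu^{\lfloor n/e\rfloor}\big)\ \in\ \Q .
\]

We claim that each $w^\psi$ is clean. Let $\psi$ be supported on $b+e\Z$. The periodic function $j\mapsto\psi(b+ej)$ has mean zero, so it is a linear combination of functions $\xi^j$ with $\xi\ne1$ a root of unity. Every root of $w^\psi|(b+e\Z)$ therefore has the form $\xi\nu'$, with $\nu'$ conjugate to $\nu$. If $\xi\nu'$ were small and positive, then $\nu'$ would be positive by Lemma \ref{lem:radical}(1), forcing $\xi=1$. This proves the claim. It also shows that the roots of $w^\psi$ are algebraic integers and that $\gr(w^\psi)\le\rho$.

If $\psi$ is supported on a class $A$ with $\beta(A)>\rho$, then $(A,w^\psi)$ is minor or zero. The only remaining case is $\psi=\psi_A$ with $A=a+h\Z$, $\beta(A)=\rho$ and $k_\psi\ne0$. As $h/e$ is odd,
\[
w^\psi_{a+jh}\ =\ \Tr_{K/\Q}\big(k_\psi(a+jh)\,\nu^{\lfloor a/e\rfloor}\,(-\nu)^{jh/e}\big).
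\]
Since $-\nu$ is conjugate to the Perron number $\rho^e$, the section $w^\psi|A$ has the dominating root $\rho^h$, and so it eventually has constant sign. To find this sign, choose $r\in A$ with $\beta_r=\rho$. The vertex $r$ is isolated, so no other member of $\Psi$ is nonzero at $r$. Hence $w^\psi$ agrees with $u^O$ on $r+P\Z$, where it carries the dominating term of $u|(r+P\Z)$. The sign is therefore positive, and $(A,w^\psi)$ is major.
\end{proof}

To make the minor pieces positive, we need series of nearly prescribed growth rate that stay clean on every class modulo $P$.

\begin{lemma}\label{lem:trinomial}
Given $1\le x_0<x_1$, there is an eventually positive rational series $T$ with integer coefficients and a dominating root $\theta\in(x_0,x_1)$, such that $\one_{r+P\Z}T$ is clean for every $r$.
\end{lemma}

\begin{proof}
For a large $m\equiv1\pmod{2P}$, there is an integer $b$ with $x_0^m-x_0<b<x_1^m-x_1$. Note that $b\ge1$. The positive root $\theta$ of $x^m-x-b$ lies in $(x_0,x_1)$. By Lemma \ref{lem:star} with $Q=z^{m-1}+bz^m$, all other roots of this trinomial have smaller modulus. Let $T_n$ be the sum of the $n$th powers of all of its roots.

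Suppose that $y\zeta$ is a root of the trinomial, with $y>0$ and $\zeta^P=1$. Then $\zeta(y^m-y)=b$, so $\zeta=\pm1$. As $y-y^m<1$, we must have $\zeta=1$ and $y=\theta$. The roots of $\one_{r+P\Z}T$ are roots of the trinomial multiplied by $P$th roots of unity. So the only positive one is $\theta$, which is not small.
\end{proof}

\begin{proposition}\label{prop:glue}
If $u$ is a finite sum of major and minor pieces, then $u$ satisfies condition (4) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let $\beta_r>0$. Some piece $(B,w)$ with $r\in B$ must have $\gr(w)\ge\beta_r\ge\beta(B)$. This piece is major, with growth rate exactly $\beta_r$. Fix one such piece for each $r$, and call it the \emph{donor} of $r$.

For each minor piece $(A,w)$ we do the following. The roots of $w$ are algebraic integers, so $1\le\gr(w)<\beta(A)$. Take $T$ from Lemma \ref{lem:trinomial} with $\gr(w)<\theta<\beta(A)$. Add $\one_AT$ to $w$, and for each residue $r\in A$ subtract $\one_{r+P\Z}T$ from the donor of $r$. The total is unchanged, and all pieces remain clean and supported on their classes. The minor piece becomes positive. The donors keep their dominating terms, because $\theta<\beta_r$. After these transfers, $u$ is a sum of positive pieces.

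It remains to make the coefficients integers. Let $(A,w)$ be one of these pieces. Since $w$ satisfies a monic recurrence over $\Z$, its denominators are bounded, and its sequence of fractional parts $\{w\}$ is eventually periodic. The roots of $\{w\}$ are thus roots of unity. If $\gr(w)>1$, then $\lfloor w\rfloor=w-\{w\}$ is clean and has the same dominating term along $A$ as $w$, so it has the form required in (4). If $\gr(w)=1$, then $1$ is the only root of $w|A$, since the conjugates of a nonzero algebraic integer cannot all have modulus less than $1$. So $w_n$ is eventually a polynomial in $n$ on $A$. Split $A$ into classes on which $\{w\}$ is eventually constant. On each of them $\lfloor w_n\rfloor$ is eventually zero or a positive polynomial in $n$, which again has the required form.

Finally, $u-\sum\lfloor w\rfloor=\sum\{w\}$ is an eventually periodic sequence of non-negative integers. It is therefore a sum of series $z^a/(1-z^d)$.
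\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{prop:nec}. Propositions \ref{prop:cut} and \ref{prop:glue} show that (3) implies (4). If (4) holds, then $u\in\HH$ by Proposition \ref{prop:dominant}, and (1) follows from Lemma \ref{lem:peel}(1).
\end{proof}

\section{Complexity of deciding the star height}\label{sec:complexity}

Theorem \ref{thm:pspace} follows from the two propositions of this section.

\begin{proposition}
Whether $u$ is balanced can be decided in polynomial space.
\end{proposition}

\begin{proof}
Let $D\ge1$ be the degree of the denominator. A root of unity of the form $\lambda/\lambda'$ has degree at most $D^2$, and hence order at most $M=2D^4$. If $\lambda$ has rational angle, then $(\lambda/|\lambda|)^2=\lambda/\overline\lambda$ is of this form. We may therefore take $P=2\cdot M!$, which has polynomially many bits.

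We describe an algebraic number by its minimal polynomial and an isolating rectangle. The standard polynomial-time algorithms for factorization, resultants and root isolation give the roots $\lambda$, the ordering of their moduli, and the polynomials $p^u_\lambda\in\Q(\lambda)[X]$. They also find the roots of unity among the numbers $\lambda/\lambda'$ and $\lambda/|\lambda|$, and the critical numbers $\gamma$. For each $\gamma$ they give $\rho$ and $e$, and decide whether $\gamma$ is exceptional. Here $\deg\gamma\le2D^2$, and $e\le2\deg\gamma$ by the proof of Lemma \ref{lem:radical}(2).

Consider an identity
\begin{equation}\label{eq:test}
\sum_\lambda\ \sum_{0\le j<2M}N_{\lambda,j}\,\zeta_\lambda^j\,p^u_\lambda\ =\ 0,
\end{equation}
where the $\zeta_\lambda$ are given roots of unity of order at most $2M$ and the $N_{\lambda,j}$ are integers with polynomially many bits. It can be expressed by a sentence of polynomial length in the existential theory of the reals. That theory is decidable in polynomial space \cite{Ca}.

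The number $\beta_r$ is the largest modulus of a root $\lambda_0$ for which $\sum_\lambda(\lambda/\lambda_0)^rp^u_\lambda\neq0$, where the sum is over the $\lambda$ such that $\lambda/\lambda_0$ is a root of unity. If there is no such $\lambda_0$, then $\beta_r=0$. So we can find $\beta_r$ by tests \eqref{eq:test}. By looping over residues and divisors of $P$, we can then test adjacency in $\Gamma_\gamma$ in polynomial space. By Savitch's theorem we can also test whether two residues lie in the same component.

Choose the $a_r$ as in Remark \ref{rem:forced}. For each residue, loop over the members $r$ of its component and add up $c_r-a_r$ formally. The result has the form of the left side of \eqref{eq:test}, with $|N_{\lambda,j}|\le2P$. One more test decides \eqref{eq:balance}.
\end{proof}

For the lower bound, we store Boolean variables in residues modulo distinct primes, as Stockmeyer and Meyer \cite{SM} did for one-letter languages.

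\begin{proposition}
Deciding whether $u$ is balanced is PSPACE-hard.
\end{proposition}

\begin{proof}
We reduce from the following problem: given a Boolean circuit for the adjacency relation of an undirected graph $\Delta$ on $\{0,1\}^m$, decide whether $\Delta$ is connected. This problem is PSPACE-hard \cite{LB}. Indeed, take a deterministic polynomial-space machine with a step counter, so that it halts from every configuration. Join each configuration to its successor, each accepting configuration to one extra vertex, and every other halting configuration or malformed string to the initial configuration. The graph is connected exactly when the machine accepts.

\emph{Step 1: local moves.} Construct a 3-CNF formula $\Phi(x,y,w)$, with at least one clause, that is satisfiable in $w$ exactly when $x,y\in\{0,1\}^m$ are equal or adjacent. Introduce two further variables $t$ and $f$. Give each variable a \emph{guard}, which is a nonempty list of clauses not involving that variable:
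\[
x_i:\ t,\qquad y_i:\ \neg t,\qquad w_i:\ t\vee\neg t,\qquad t:\ \Phi,\qquad f:\ \neg t,\ \neg x_1,\dots,\neg x_m .
\]
A \emph{move} flips a variable whose guard is satisfied. The \emph{position} of an assignment is $x$ if $t=0$, and $y$ if $t=1$. A move either preserves the position or changes it along an edge of $\Delta$. Conversely, two assignments with the same value of $f$ and with equal or adjacent positions are linked by moves. The variable $f$ can be flipped exactly when $t=0$ and the position is $0^m$. So if $\Delta$ is connected, then all assignments are linked. If it is not, then some class of linked assignments has $f=0$ throughout.

\emph{Step 2: the series.} Give the variables $v$ distinct primes $p_v$ of polynomial magnitude, with $p_v-2$ at least the number of clauses in the guard of $v$. Label the residues $2,\dots,p_v-1$ modulo $p_v$ by these clauses, using each clause at least once. Let $P=\prod p_v$. An integer $n$ determines the assignment in which $v$ is true exactly when $n\equiv1\pmod{p_v}$. Say that $v$ is \emph{marked} if $n\not\equiv0,1\pmod{p_v}$. Let $s(n)$ be the number of marked variables, and let $b(n)$ be the number of marked $v$ for which the label of $n\bmod p_v$ is false under this assignment. Let $\chi(n)$ be $1$ if $n\equiv0\pmod{p_f}$, $-1$ if $n\equiv1\pmod{p_f}$, and $0$ otherwise. Put
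\[
F=(s-2)(2s-1-b),\qquad E=\chi\cdot(s-1)(s-2),\qquad u_n=F(n)^2\,3^n+E(n)\,G_n,
\]
with $G_n$ as in Example \ref{ex:six}. Since $0\le b\le s$, we have $F=0$ exactly when $s=2$ or $s=b=1$. We also have $|E|\le|F|$. Thus $u_n\ge0$, and $u$ is $\N$-rational by Theorem \ref{thm:soittola}.

The functions $s$ and $b$ are sums of functions that depend on $n$ modulo one prime and at most four primes, respectively. So $F^2$ and $E$ are sums of functions whose periods $k$ are products of at most ten distinct primes $p_v$. Hence $u$ is a proper rational function with denominator
\[
\prod_k(1-3^kz^k)\big(1-(\tau^k+\tau^{-k})z^k+z^{2k}\big),
\]
where $k$ runs over these polynomially many products. This denominator can be computed in polynomial time, and so can the numerator, from the initial coefficients of $u$.

\emph{Step 3: the components.} The number $P$ satisfies (P1) and (P2). As in Example \ref{ex:six}, the only critical number is $\gamma=1/\tau$, which has $e=1$ and is not exceptional. We have $c_r=-E(r)/\sqrt5$, and $\beta_r>\rho$ exactly on $U=\{r:F(r)\neq0\}$. Call a class modulo $P/p_v$ a \emph{line} in direction $v$. Any two points of a class modulo a divisor of $P$ are joined by a chain of lines inside that class. The components of $\Gamma_\gamma$ are therefore generated by the lines contained in $U$.

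A line through a point with $s=0$ lies in $U$ exactly when the guard of its direction is satisfied there. It then contains the two assignments related by that move, and its other points have $s=1$. A line through a point with $s=1$ in an unmarked direction contains a point with $s=2$, so it does not lie in $U$. Consequently, the component of a point with $s=0$ consists of one class of linked assignments, together with some points with $s=1$, at which $E$ vanishes.

If $\Delta$ is not connected, take a class of linked assignments with $f=0$ throughout. We have $E=2$ at each of them, so \eqref{eq:balance} fails on their component.

Suppose that $\Delta$ is connected. Let $\iota$ be the permutation of $\Z/P\Z$ that exchanges the residues $0$ and $1$ modulo $p_f$ and changes nothing else. No guard involves $f$, so $\iota$ preserves $U$. It also maps lines to lines, so it permutes the components, and $E\circ\iota=-E$. Let $E(r)\ne0$, so that $f$ is unmarked and $s(r)=0$ or $s(r)\ge3$. In the first case $r$ and $\iota(r)$ are linked by moves. In the second case the line through $r$ in direction $f$ has $s\ge3$ throughout, so it lies in $U$. In both cases $\iota$ preserves the component of $r$, and $E$ sums to zero on it. Thus $u$ is balanced.
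\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} also gives lower bounds over larger alphabets. Replacing each letter by $z$ turns an unambiguous regular expression into an $\N$-rational expression for the generating series of its language, without nesting the stars any deeper. So if this series is not balanced, then every unambiguous expression for the language contains nested stars.

Two quantitative points remain. First, an $\N$-weighted automaton can be converted into a quotient of polynomials in polynomial time, so the upper bound in Theorem \ref{thm:pspace} applies to automata as well. Our lower bound does not, because it uses subtraction to describe the set $U$ concisely.

\begin{question}
What is the complexity of deciding the star height when the series is given by an $\N$-weighted automaton?
\end{question}

Second, we have not estimated the lengths of the expressions produced in Section \ref{sec:suff}.

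\begin{question}
For a balanced series, how much longer can a shortest expression of height one be than a shortest expression of height two?
\end{question}

\appendix

\section{Proof of Proposition \ref{prop:multiple}}\label{app:multiple}

Let $f$ be the minimal polynomial of $\lambda$, and let $\rho=\rho(\lambda)$.

Suppose first that $f$ has no positive root. By P\'olya's theorem \cite[Theorem 56]{HLP}, there is a $k$ such that $W=(1+x)^kf$ has all of its coefficients positive. Let $R_n\in\Z[x]$ be the remainder of $x^n$ modulo $f$, and let $M_n$ be the largest absolute value of its coefficients. The roots of $f$ are simple, so $M_n=O(\rho^n)$. The polynomial $S_n=R_n+M_nW$ lies in $\N[x]$, has degree at most $\deg W$ and coefficients $O(\rho^n)$, and satisfies $S_n(\lambda)=\lambda^n$. For $n>\deg W$, put $Q(z)=z^nS_n(1/z)$. Then $Q(1/\lambda)=1$, and $Q(1/\theta)=O((\rho/\theta)^n)$ is less than $1$ for large $n$.

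Now suppose that $f$ has a positive root. By hypothesis, $\rho$ is the only one. It suffices to find $Q\in z\N[z]$ with $Q(1/\rho)=1$. Boyd \cite{Bo} proved that if an irreducible integer polynomial has exactly $k$ roots of maximal modulus, one of which is real, then it is a polynomial in $x^k$. Hence $\rho^k$ is a Perron number with no other positive conjugate. If $Q$ works for $\rho^k$, then $Q(z^k)$ works for $\rho$, so we may assume that $\rho$ itself is Perron. If $\rho=1$, take $Q=z$. For $\rho>1$ we use a cone argument of the kind found in Lind \cite{Li}.

In the real vector space $\R[x]/(f)$, the elements $x^n/\rho^n$ converge to the element $\varepsilon$ that takes the value $1$ at $\rho$ and $0$ at the other roots of $f$. We claim that $\varepsilon$ is interior to the convex cone generated by $1,x,x^2,\dots$. Otherwise there is a nonzero linear functional $\ell$ with $\ell(x^n)\ge0$ for all $n$ and $\ell(\varepsilon)\le0$. Passing to the limit gives $\ell(\varepsilon)=0$. Then $\sum\ell(x^n)z^n$ is a rational series with non-negative coefficients that has a pole but no positive pole. This contradicts Pringsheim's theorem.

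Thus $\varepsilon$ is interior to a simplex with vertices in this cone, and hence to the cone $C$ generated by $1,x,\dots,x^m$ for some $m\ge\deg f$. Choose an integer $B$ that bounds the absolute values of the coordinates, in the basis $1,x,\dots,x^{\deg f-1}$, of all elements $\sum_{i\le m}y_ix^i$ with $0\le y_i\le1$. For large $n>m$, the element $x^n-B\sum_{i\le m}x^i$ lies in $C$. So there are real numbers $b_i\ge0$ such that, modulo $f$,
\[
x^n\ =\ \sum_{i\le m}\big(B+\lfloor b_i\rfloor\big)x^i+\sum_{i\le m}\{b_i\}x^i .
\]
The last sum lies in $\Z[x]/(f)$, since the other two expressions do. Its coordinates are therefore integers of absolute value at most $B$. It follows that $x^n\equiv S\pmod f$ for some $S\in\N[x]$ of degree at most $m$, and we take $Q(z)=z^nS(1/z)$. \qed

\begin{thebibliography}{KOE78}

\bibitem[Bas96]{Ba1} F. Bassino, \emph{Star-height of an $\N$-rational series}, STACS 96, Lecture Notes in Comput. Sci. 1046, Springer, 1996, 125--135.

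\bibitem[Bas97]{Ba2} F. Bassino, \emph{Nonnegative companion matrices and star-height of $\N$-rational series}, Theoret. Comput. Sci. \textbf{180} (1997), 61--80.

\bibitem[Ber71]{Be} J. Berstel, \emph{Sur les p\^oles et le quotient de Hadamard de s\'eries $\N$-rationnelles}, C. R. Acad. Sci. Paris S\'er. A \textbf{272} (1971), 1079--1081.

\bibitem[Boy94]{Bo} D. W. Boyd, \emph{Irreducible polynomials with many roots of maximal modulus}, Acta Arith. \textbf{68} (1994), 85--88.

\bibitem[BR08]{BR1} J. Berstel and C. Reutenauer, \emph{Another proof of Soittola's theorem}, Theoret. Comput. Sci. \textbf{393} (2008), 196--203.

\bibitem[BR11]{BR2} J. Berstel and C. Reutenauer, \emph{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.

\bibitem[Can88]{Ca} J. Canny, \emph{Some algebraic and geometric computations in PSPACE}, Proc. 20th ACM Symposium on Theory of Computing, 1988, 460--467.

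\bibitem[Egg63]{Eg} L. C. Eggan, \emph{Transition graphs and the star-height of regular events}, Michigan Math. J. \textbf{10} (1963), 385--397.

\bibitem[Han92]{Han} D. Handelman, \emph{Spectral radii of primitive integral companion matrices and log concave polynomials}, in Symbolic Dynamics and its Applications, Contemp. Math. 135, Amer. Math. Soc., 1992.

\bibitem[Has88]{Has} K. Hashiguchi, \emph{Algorithms for determining relative star height and star height}, Inform. and Comput. \textbf{78} (1988), 124--169.

\bibitem[HLP52]{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[KOE78]{KOE} T. Katayama, M. Okamoto and H. Enomoto, \emph{Characterization of the structure-generating functions of regular sets and the D0L growth functions}, Inform. and Control \textbf{36} (1978), 85--101.

\bibitem[LB90]{LB} A. Lozano and J. L. Balc\'azar, \emph{The complexity of graph problems for succinctly represented graphs}, in Graph-Theoretic Concepts in Computer Science (WG '89), Lecture Notes in Comput. Sci. 411, Springer, 1990.

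\bibitem[Lin84]{Li} D. A. Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 283--300.

\bibitem[SM73]{SM} L. J. Stockmeyer and A. R. Meyer, \emph{Word problems requiring exponential time}, Proc. 5th ACM Symposium on Theory of Computing, 1973, 1--9.

\bibitem[Soi76]{So} M. Soittola, \emph{Positive rational sequences}, Theoret. Comput. Sci. \textbf{2} (1976), 317--322.

\end{thebibliography}

\end{document}
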